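# The Logic of Spare Variables: the Equational Theory of $D_\omega$ Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-order logic over sets of admissible assignments that are closed under *copying the value of one variable into another*. Algebraically, this is the equational theory of the class $D_\alpha$ of diagonalizable cylindric-relativized set algebras. Németi proved it decidable in every finite dimension $\alpha$, and left the case $\alpha=\omega$ open. We show that it is *undecidable* in every infinite dimension, and we locate the exact threshold. Validity is $\Sigma^0_1$-complete for formulas with four variables. For three variables it is *decidable, but complete for hyper-Ackermannian time*. Without equality it is decidable for any number of variables. The proofs use an idea resembling one of Baltag and Smets: values that no transition can change are carried to arbitrarily distant points of a model, and can be tracked there by naming them in increasing order.

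## 1 Introduction

A variable can be viewed as a *register*, and an assignment as a joint state of all the registers. In Tarski's semantics every combination of values is available. In *general assignment semantics*, a model specifies a set $W$ of admissible assignments, and quantifiers move only inside $W$. Three classes of such models have been prominent, each with its class of set algebras. In $Crs_\alpha$, the set $W\subseteq U^\alpha$ is arbitrary. In $D_\alpha$, it is closed under copying one register into another, which is exactly what makes $\exists x_i\,(x_i=x_j)$ valid and substitution work. In $G_\alpha$, it is a union of full cubes. The class $D_\alpha$ is the subject of the Resek–Thompson representation theorem, which axiomatizes it by finitely many equational schemas [4].

Németi [15, 16] discovered that these semantics can make first-order logic decidable. He proved that the equational theories of $Crs_\alpha$ and $G_\alpha$ are decidable for all $\alpha\le\omega$, and that of $D_\alpha$ for all *finite* $\alpha$. This work led to the guarded fragment [2, 11], to finite model theorems in finite dimensions [3], and to the logic of functional dependence [5]. But it left open the case of $D_\omega$, where one has the usual infinite supply of variables. To our knowledge, the question has remained open since.

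Our approach has a parallel in epistemic logic. The quantifier $\forall x_i$ is a distributed-knowledge operator for the group of all registers other than $x_i$. In their logic of data access, Baltag and Smets [6] have to control the values of terms throughout a tree unravelled from a quasi-model. They use two connected devices. First, a term that is local to a group keeps its value along that group's transitions, so it can *carry* this value to remote nodes. Second, when a group has at most $N$ candidate values for a variable, a total order lets one *name* them as the first, the second, and so on. Syntactic types can then record what happens to each of them.

In this paper we apply similar devices to the *spare* variables, those that do not occur in the formula being evaluated. No quantifier of the formula changes them, so their values are carried everywhere, and copying makes these values available at every point. We show that a formula can force infinitely many of them to be distinct. With four variables we can then encode tilings, which answers Németi's question negatively. With three variables, naming the spare values by rank turns types into *words* and quasi-models into *regular languages*. This yields a decision procedure, which we prove optimal.

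One difference from [6] is that our formulas put no bound on the number of named values, so there are infinitely many types. We deal with this by combining Németi's mosaic method with Ramsey's theorem and with Higman's lemma [12], the latter used as in the verification of lossy channel systems [1]. Several smaller steps also have precedents. Our universal modality is a form of the spy-point technique [8]. The redirection of witnesses in Lemma 12 is familiar from two-variable logic with order [17]. Ordered data are used to represent channels in [14], and undecidability is obtained from quantifier-free updates of relations in [20].

## 2 Motivating Examples

**Example 1: a spare value connects everything.** Suppose that a formula uses only $x_0,x_1$, while $x_2$ holds the value $h$. If $(a,b,h)$ and $(c,d,h)$ are admissible, then so is every assignment on the path
$$(a,b,h),\quad (h,b,h),\quad (h,h,h),\quad (h,d,h),\quad (c,d,h).$$
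Hence the operator $\Box:=\forall x_0\forall x_1\forall x_0$ satisfies $\Box p\to\Box\Box p$. Without the spare variable this law fails, for instance on $\{(a,b)\in\mathbb Z^2:|a-b|\le1\}$.

**Example 2: counting values that are never mentioned.** If two spare registers hold the same value, then one of them can serve as scratch space and be restored afterwards:
$$(a,b,h,h),\quad (a,b,a,h),\quad (b,b,a,h),\quad (b,a,a,h),\quad (b,a,h,h).$$
So $x_0$ and $x_1$ can be swapped. A formula saying that some swap is *not* admissible therefore forces *all* spare values to be distinct.

**Example 3: three variables versus four.** List $k$ spare values in increasing order, and record how each is related to a given element $w$. The result is a word of length $k$, and forgetting a value deletes a letter. With three variables, assignments of the form $(w,w',h)$ compare the words of $w$ and $w'$ letter by letter. With four, assignments $(w,w',h,h')$ can pass a whole *binary relation* on the spare values from $w$ to $w'$. This difference accounts for the threshold.

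## 3 Syntax and Semantics of $\mathcal L_\alpha$

**Syntax.** For an ordinal $\alpha$, the language $\mathcal L_\alpha$ is given by
$$\varphi\ ::=\ p\ \mid\ R(x_{i_1},\dots,x_{i_r})\ \mid\ x_i=x_j\ \mid\ \neg\varphi\ \mid\ \varphi\wedge\varphi\ \mid\ \exists x_i\varphi,$$
where $p$ is a propositional variable, $R$ is a relation symbol, and all indices are below $\alpha$. A formula is *first-order* if it has no propositional variables, and is a *schema* if it has no relation symbols. Throughout, $n$ is a finite number with $n\ge2$.

**Models.** We write $s[i:=a]$ for the result of changing the $i$-th entry of $s$ to $a$. A *replacement* is a step from $s$ to $s[i:=s_j]$, with $i\ne j$. An *$\alpha$-dimensional model* $(U,W,I)$ consists of a set $U$, a non-empty set $W\subseteq U^\alpha$ *closed under replacements*, and an interpretation with $I(p)\subseteq W$ and $I(R)\subseteq U^r$.

**Semantics.** For $s\in W$, relational atoms, equality and the connectives are evaluated as usual, and
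$$s\models p\ \text{ iff }\ s\in I(p),$$
$$s\models\exists x_i\varphi\ \text{ iff }\ s[i:=a]\in W\text{ and }s[i:=a]\models\varphi\text{ for some }a\in U.$$
A formula is *$\alpha$-satisfiable* if it holds at some assignment of some $\alpha$-dimensional model. It is *$\alpha$-valid* if its negation is not $\alpha$-satisfiable.

**Algebras.** The subsets of $W$ form a Boolean algebra, with operators for the quantifiers and constants for the equalities. The class $D_\alpha$ consists of the subalgebras of these algebras. Its terms are our schemas, and an equation $\varphi=\psi$ holds in $D_\alpha$ iff $\varphi\leftrightarrow\psi$ is $\alpha$-valid.

**Hubs and Symmetry.** In an $n$-dimensional model, an element $h$ is a *hub* if $t[i:=h]\in W$ for all $t\in W$ and $i<n$. The model is *symmetric* if $W$ is closed under permutations of coordinates.

By Howie's theorem [13], every non-injective map $\sigma:n\to n$ is a composition of maps that each move just one point. Hence in every $n$-dimensional model
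$$t\in W\ \text{ implies }\ t\circ\sigma\in W,\quad\text{for all non-injective }\sigma:n\to n.\tag{1}$$

**Lemma 1 ("Closure Lemma").** *Let $H$ be a set of hubs, let $t\in W$, and let $X$ be a set of entries of $t$. If $|X|<n$, or if the model is symmetric, then $(X\cup H)^n\subseteq W$.*

*Proof.* We may assume $X\neq\emptyset$. Each member of $X^n$ has the form $t\circ\sigma$, where $\sigma$ takes at most $|X|$ values. So $X^n\subseteq W$, by (1) or by symmetry. Hubs can then be inserted one coordinate at a time. ∎

**Abbreviations.** In $\mathcal L_n$ we put $\Box\varphi:=\forall x_0\cdots\forall x_{n-1}\forall x_{n-1}\cdots\forall x_0\,\varphi$ and $\Diamond\varphi:=\neg\Box\neg\varphi$.

**Lemma 2 ("Universal Modality").** *In an $n$-dimensional model with a hub, $s\models\Box\varphi$ iff $t\models\varphi$ for all $t\in W$.*

*Proof.* Inserting a hub $h$ in coordinates $0,\dots,n-1$, in this order, gives a path in $W$ from any assignment to $(h,\dots,h)$. Follow this path from $s$, and then follow the path of $t$ backwards. ∎

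**Slices.** Let $\alpha>n$, and let $s$ be an assignment in an $\alpha$-dimensional model $(U,V,I)$. Let $\kappa=(s_j)_{n\le j<\alpha}$ be its *tail*. The *slice* at $s$ is the $n$-dimensional model with $W=\{t\in U^n:t^\frown\kappa\in V\}$, with the same relations, and with $p$ true at $t$ iff it was true at $t^\frown\kappa$. An immediate induction shows that $t$ and $t^\frown\kappa$ satisfy the same $\mathcal L_n$-formulas.

**Lemma 3 ("Slice Lemma").** *Every entry of $\kappa$ is a hub of the slice. If $\kappa$ is not injective, then the slice is symmetric.*

*Proof.* The first claim is closure of $V$ under replacements. Suppose that $\kappa_j=\kappa_{j'}$ with $j\ne j'$, and let $i,i'<n$ be distinct. The replacements $x_j:=x_i$, $x_i:=x_{i'}$, $x_{i'}:=x_j$, $x_j:=x_{j'}$ swap coordinates $i,i'$ and restore the tail. ∎

**Proposition 4 (Reduction to Hubs).** *For $\varphi\in\mathcal L_n$ and infinite $\alpha$, the formula $\varphi$ is $\alpha$-satisfiable iff at least one of the following holds:*

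- **(a)** *$\varphi$ is satisfiable in a symmetric $n$-dimensional model with a hub;*
- **(b)** *for every $k$, $\varphi$ is satisfiable in an $n$-dimensional model with at least $k$ hubs.*

*Proof.* Left-to-right is Lemma 3.

For the converse, we first choose a model $(U,W,I)$ of $\varphi$ and a tail $\kappa$ of hubs. In case (a), take $\kappa$ constant. In case (b), regard $n$-dimensional models as ordinary structures, with $n$-ary predicates for $W$ and for each $p$. Closure under replacements, satisfaction of $\varphi$, and being a hub are all first-order conditions. By compactness $\varphi$ has a model with at least $|\alpha|$ hubs, and we take $\kappa$ injective.

Let $V$ be the closure of $\{t^\frown\kappa:t\in W\}$ under replacements. It suffices to show that $t'^\frown\kappa\in V$ implies $t'\in W$, since our model is then a slice of a model on $V$.

So let $t'^\frown\kappa$ arise from $t^\frown\kappa$, with $t\in W$, by one or more replacements. Let $X$ be the set of entries of $t'$ that are not hubs. These are all entries of $t$. In case (a), Lemma 1 gives $t'\in W$. In case (b), note that the result of a replacement is never injective, whereas $|X|=n$ would make $t'^\frown\kappa$ injective. Hence $|X|<n$, and Lemma 1 applies again. ∎

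## 4 Undecidability and Decidability

From now on, $\alpha$ is any infinite ordinal. Our first theorem settles Németi's problem.

**Theorem 5 (Undecidability).** *For every $n\ge4$, the $\alpha$-validity problem for $\mathcal L_n$ is $\Sigma^0_1$-complete. Hardness holds for schemas alone, and for first-order formulas alone. In particular, the equational theory of $D_\omega$ is undecidable.*

*Proof.* *Hardness* is shown in Section 6. For *membership*, Proposition 4 says that $\varphi$ is unsatisfiable iff it has no symmetric model with a hub and, for some $k$, no model with $k$ hubs. Each of these conditions is the unsatisfiability of a computable classical sentence. ∎

The complexity class $\mathrm{HAck}=\mathbf F_{\omega^\omega}$ consists of the problems decidable in time $F_{\omega^\omega}(q(N))$ on inputs of size $N$, for some multiply-recursive $q$. Here $F$ is the fast-growing hierarchy. Completeness is understood as in [18].

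**Theorem 6 (Decidability and Complexity).** *The $\alpha$-validity problem for $\mathcal L_3$ is decidable, and $\mathrm{HAck}$-complete. Hardness holds for schemas alone, and for first-order formulas alone.*

*Proof.* The *upper bound* is shown in Section 5, and *hardness* in Section 6. ∎

For finite $m$, $m$-validity is decidable uniformly in $m$. Indeed, the classical translation of a formula and the closure conditions on $W$ belong to the guarded fragment with equality, which is decidable [11]. This has two consequences.

**Corollary 7 (Number of Spare Variables).** *A formula of $\mathcal L_4$ is $\omega$-valid iff it is $m$-valid for some finite $m\ge4$. No computable function of the formula bounds the least such $m$.*

*Proof.* By slicing, an $\omega$-satisfiable formula is $m$-satisfiable for every $m\geq 4$. Conversely, if it is $m$-satisfiable for all such $m$, then Lemma 3 gives (a) or (b) of Proposition 4. A computable bound would decide $\omega$-validity, contradicting Theorem 5. ∎

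**Proposition 8 (No Equality).** *An equality-free $\varphi\in\mathcal L_n$ is $\alpha$-satisfiable iff it is $(n+1)$-satisfiable. So $\omega$-validity of equality-free formulas is decidable.*

*Proof.* Left-to-right is by slicing. Conversely, slicing an $(n+1)$-dimensional model of $\varphi$ gives an $n$-dimensional model $(U,W,I)$ with a hub $h$. Let $\pi:U\times\mathbb N\to U$ be the projection. Put $W':=\{t:\pi\circ t\in W\}$, and pull back $I$ along $\pi$. Then $W'$ is closed under replacements, and every $(h,i)$ is a hub. By induction, $t$ and $\pi\circ t$ satisfy the same equality-free formulas. So condition (b) holds. ∎

## 5 Decidability Proof for $\mathcal L_3$

We fix $\varphi_0\in\mathcal L_3$, and put $\varphi_1:=\exists x_2\exists x_1\exists x_0\,\varphi_0$. We have to decide conditions (a) and (b) of Proposition 4 for $\varphi_0$.

**Normal Form.** We work with classical structures for the following finite signature: the relation symbols of $\varphi_0$, a ternary symbol for each of its propositional variables, a ternary symbol $W$, a unary symbol $H$, and a binary symbol $B_\chi$ for each subformula $\chi=\exists x_i\psi$ of $\varphi_1$. For such a $\chi$, we write $j<l$ for the two indices other than $i$.

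A *fact* is a true instance of a relation symbol. Facts involving more than three distinct elements are irrelevant to our formulas, so we assume that there are none.

For a subformula $\psi$, let $\psi^\circ$ be the quantifier-free formula obtained by replacing each outermost existential subformula $\chi$ by $B_\chi(x_j,x_l)$, and each remaining $p$ by $p(x_0,x_1,x_2)$. Let $\beta(x_0,x_1,x_2)$ be the conjunction of:

- **(β1)** $W(x_0,x_1,x_2)\to W(x_{\sigma0},x_{\sigma1},x_{\sigma2})$, for all non-injective $\sigma:3\to3$;
- **(β2)** $W(x_0,x_1,x_1)\wedge H(x_2)\to W(x_0,x_1,x_2)\wedge W(x_0,x_2,x_1)\wedge W(x_2,x_0,x_1)$;
- **(β3)** $W(x_0,x_1,x_2)\wedge\psi^\circ\to B_\chi(x_j,x_l)$, for all subformulas $\chi=\exists x_i\psi$;
- **(β4)** $H(x_0)\wedge x_0=x_1\wedge x_1=x_2\to W(x_0,x_1,x_2)\wedge\varphi_1^\circ$.

In the *symmetric variant*, (β1) is imposed for all $\sigma$. Everything below applies to both variants. We write $\forall\beta$ for the classical universal closure of $\beta$.

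**Requirements and Solutions.** A *requirement* is a fact $B_\chi(b,c)$, with $\chi=\exists x_i\psi$. A *witness* for it is an element $d$ such that $W(x_0,x_1,x_2)\wedge\psi^\circ$ holds when $x_j=b$, $x_l=c$ and $x_i=d$. A *solution* is a structure satisfying $\forall\beta$ in which every requirement has a witness.

**Lemma 9 ("Truth Lemma").** *For $k\ge1$, $\varphi_0$ is satisfiable in a (symmetric) three-dimensional model with at least $k$ hubs iff there is a solution (of the symmetric variant) with $|H|=k$.*

*Proof.* Given a model, let $H$ consist of $k$ hubs. For $\chi=\exists x_i\psi$, let $B_\chi(b,c)$ hold iff $\psi$ is true at some $t\in W$ with $t_j=b$ and $t_l=c$. Then each $\psi$ agrees with $\psi^\circ$ on $W$, which gives (β3) and the witnesses. Conditions (β1) and (β2) follow from (1) and Lemma 1. Condition (β4) follows by using the path from the proof of Lemma 2.

Conversely, take a solution. By (β4) and (β1), $W$ is non-empty and closed under replacements, and in the symmetric variant also under permutations. If $t\in W$ and $j<l$, then $(t_j,t_l,t_l)\in W$. So (β2) shows that all members of $H$ are hubs. By induction, $t\models\psi$ iff $\psi^\circ(t)$, for all $t\in W$ and all subformulas $\psi$. The existential step uses (β3) in one direction and a witness in the other. By (β4), $\varphi_1$ holds somewhere, and hence so does $\varphi_0$. ∎

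For the rest of this section, "hub" means a member of $H$. Inspection of (β1)–(β4) gives two properties:

- **(P1)** A solution remains a solution if $H$ is replaced by a subset.
- **(P2)** $\beta$ holds of every triple containing two distinct non-hubs that occur together in no fact.

**Naming the Hubs in Order.** A *pattern* $\theta$ is a structure on $\{1,2,3\}$, consisting of hubs, in which every strictly increasing partial map is a partial isomorphism. There are finitely many patterns. Let $\theta_k$ be the structure on $[k]=\{1,\dots,k\}$ whose increasing tuples of length at most three look like those of $\theta$. A *$k$-structure* for $\theta$ is a structure satisfying $\forall\beta$ whose substructure of hubs is $\theta_k$.

Suppose that there are solutions with arbitrarily large finite $H$. Order each $H$ in any way. By Ramsey's theorem and (P1), for every $k$ there is a solution that is a $k$-structure for some pattern. One pattern occurs for infinitely many $k$, and hence for all $k$, by (P1). So Lemma 9 gives:

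> **(∗)** Condition (b) holds iff there is a pattern $\theta$ such that, for every $k\ge1$, some $k$-structure for $\theta$ is a solution.

We now fix a pattern $\theta$.

**Types as Words.** For $0\le\rho\le3$, a *letter of rank $\rho$* is a structure on $\{*,a_1,\dots,a_\rho\}$ that satisfies $\forall\beta$, has $*$ as its only hub, and induces a copy of $\theta_1$ on $\{*\}$. A *word of rank $\rho$* is a non-empty string of such letters, all inducing the same structure on $\{a_1,\dots,a_\rho\}$. We write $*^k$ for the word of rank $0$ and length $k$.

In a $k$-structure, each tuple $\bar a$ of $\rho$ distinct non-hubs has a word $\mathrm{word}(\bar a)$ of length $k$. Its $i$-th letter is the substructure on $\bar a$ and the $i$-th hub.

The *faces* of a word are the words of rank $1$ or $2$ obtained by selecting one or two of its non-hubs, in either order. A word $v$ *extends* $w$ if dropping the last non-hub of $v$ gives $w$. A *subword* is obtained by deleting any letters, but not all of them.

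A word omits the facts that involve one non-hub and two distinct hubs. To supply these, we define a *filling* of a rank-$1$ word $w$ of length $k$ to be a $k$-structure on $[k]\cup\{a_1\}$ with $\mathrm{word}(a_1)=w$.

**Quasi-Models.** The *owner* of a requirement $B_\chi(b,c)$ is the set $\{b,c\}\setminus H$, listed as a tuple $\bar a$. Let $L$ be a set of words of rank at most $2$.

A requirement with an owner $\bar a$ of length $\rho\in\{1,2\}$ is *$L$-answerable* if there is a word $v$ of rank $\rho+1$ such that:

- $v$ extends $\mathrm{word}(\bar a)$;
- all faces of $v$ are in $L$;
- the last non-hub of $v$ is a witness for the requirement.

The last clause is read in the $i$-th letter if the requirement mentions the hub $i$, and in any letter otherwise. So answerability depends only on the requirement and on $\mathrm{word}(\bar a)$.

A filling of $w$ is *$L$-good* if $w\in L$, and every requirement owned by $a_1$ either has a witness in the filling or is $L$-answerable. Let $\Phi(L)$ be the set of those $w\in L$ that satisfy the clause for their rank:

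- **Rank 2.** Every requirement owned by $(a_1,a_2)$ has a witness in some letter of $w$, or is $L$-answerable.
- **Rank 1.** The word $w$ has an $L$-good filling.
- **Rank 0**, with $w=*^k$. The structure $\theta_k$ satisfies $\forall\beta$, and each of its requirements has a witness in $\theta_k$ or in an $L$-good filling of some word of length $k$.

A *quasi-model* is a set $L$ with $\Phi(L)=L$. A word of rank at most $2$ is *realized* if it is the word of a tuple in some solution that is a $k$-structure.

**Lemma 10 ("Realized Words").** *Subwords of realized words are realized. If $L$ contains all realized words, then so does $\Phi(L)$.*

*Proof.* For the first claim, remove the deleted positions from $H$, use (P1), and renumber the remaining hubs.

For the second, work in a solution that is a $k$-structure. Take a requirement with non-empty owner $\bar a$ and witness $d$. Either $d$ belongs to $[k]$ or to $\bar a$, or else $\mathrm{word}(\bar a,d)$ shows that the requirement is $L$-answerable. This gives the clause for rank $2$. It also shows that the substructure on $[k]\cup\{a\}$ is an $L$-good filling, for every non-hub $a$. The clauses for ranks $1$ and $0$ follow. ∎

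**Unravelling.** We now turn a quasi-model into a solution. The non-hubs are added in a tree-like fashion, and the $k$ named hubs accompany every step.

**Proposition 11.** *If $L$ is a quasi-model and $*^k\in L$, then some $k$-structure is a solution.*

*Proof.* Starting from $\theta_k$, we build a chain of finite $k$-structures, each an induced substructure of the next, with two invariants:

- **(I1)** For each non-hub $a$, the substructure on $[k]\cup\{a\}$ is an $L$-good filling.
- **(I2)** If distinct non-hubs $a,b$ occur together in a fact, then $\mathrm{word}(a,b)\in L$.

Take a requirement that has no witness yet, with owner $\bar a$ of length $\rho$. We choose a word $v$ of rank $\rho+1$ and a filling $\mathfrak F$.

If $\rho=0$, then $*^k\in\Phi(L)$ provides an $L$-good filling $\mathfrak F$ whose non-hub is a witness. Let $v$ be its word.

If $\rho=1$, the requirement is $L$-answerable by (I1). If $\rho=2$, it is $L$-answerable by (I2) and $L=\Phi(L)$. In both cases let $v$ be an answering word. The face of $v$ at its last non-hub belongs to $L=\Phi(L)$, so it has an $L$-good filling $\mathfrak F$.

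Add a new non-hub $d$. The facts involving $d$ are exactly those prescribed by $\mathfrak F$ on $[k]\cup\{d\}$, and those prescribed by the $i$-th letter of $v$ on $\{i,d\}\cup\bar a$, for each $i\in[k]$. These prescriptions agree on their overlaps. They agree with the old structure because $v$ extends $\mathrm{word}(\bar a)$. So $d$ is a witness.

We check $\beta$ on a triple containing $d$. If the triple contains an old non-hub outside $\bar a$, then (P2) applies. If it contains two distinct hubs, then it lies in $\mathfrak F$. Otherwise it lies in a letter of $v$. Invariant (I1) holds for $d$ by the choice of $\mathfrak F$, and (I2) is preserved because the faces of $v$ are in $L$.

Treat the requirements in a fair order. The union of the chain is a solution. ∎

**Lemma 12 ("Regularity Lemma").** *If $L$ is regular, then so is $\Phi(L)$. An automaton for $\Phi(L)$ can be computed primitive recursively from $\varphi_0$, $\theta$ and an automaton for $L$.*

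*Proof.* On finite words, finite automata and monadic second-order logic (MSO) define the same languages, with primitive recursive translations [9]. So it suffices to define $\Phi(L)$ in MSO.

A word of the same length as the given one, over a finite alphabet, can be quantified by set variables. Hence $L$-answerability is MSO-definable, with a free position variable if the requirement mentions a hub. This takes care of rank $2$. Whether $\theta_k$ satisfies $\forall\beta$ depends only on $\min(k,3)$, and having a witness in $\theta_k$ is a first-order property of positions. It remains to express the existence of good fillings.

Let $w$ have rank $1$. A *link* for positions $i<i'$ is a structure on $\{a_1,i,i'\}$ that satisfies $\forall\beta$ and agrees with $w_i$, $w_{i'}$ and $\theta_2$. The available links depend only on the ordered pair of letters $(w_i,w_{i'})$. Provided that $\theta_k\models\forall\beta$, a filling is just an independent choice of a link for every pair of positions.

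Let $\ell$ be the number of letters of rank $1$, and let $r$ be twice the number of symbols $B_\chi$. For each position $i$ there are at most $r$ *requirements at $i$*, meaning those of the form $B_\chi(a_1,i)$ or $B_\chi(i,a_1)$. Witnesses for requirements $B_\chi(a_1,a_1)$ are already visible in letters.

*Claim.* Given a filling of $w$ and a set $C'$ of at most two positions, there are a filling of $w$ and a set $C\supseteq C'$ of at most $(2r\ell+2)(r+1)$ positions such that:

- the two fillings agree on $C'\cup\{a_1\}$;
- every requirement owned by $a_1$ that has a witness in the old filling has one in the new filling, inside a letter or inside a link that meets $C$.

*Proof of Claim.* For each position $i$, and each requirement at $i$ that is witnessed by another position, choose one such position. Let $C_0$ consist of $C'$ and of the first $r$ and last $r$ occurrences of each letter, or all its occurrences if there are fewer. Let $C$ consist of $C_0$ and of the witnesses chosen for positions in $C_0$.

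Fix $i\notin C$. Map its chosen witnesses injectively into $C_0$, preserving both the letter and the side of $i$ on which they lie. This is possible: if $m\le r$ of them lie to the right of $i$ and carry a given letter, then the last $m$ occurrences of that letter also lie to the right of $i$. The left side is symmetric. For each chosen witness $i'$ with image $c$, give the pair $\{i,c\}$ the old link of $\{i,i'\}$.

Do this for all $i\notin C$. Each changed link joins a position in $C_0$ to a position outside $C$, so no link is changed twice. The requirements at positions outside $C$ keep their witnesses in letters, or get witnesses in $C_0$. For positions in $C_0$, the chosen witnesses use links inside $C$. For positions in $C\setminus C_0$, they use links with an endpoint in $C\setminus C_0$. Neither kind of link has changed, and the Claim follows.

Thus, when $\theta_k\models\forall\beta$, a word $w$ has an $L$-good filling iff the following hold:

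1. $w\in L$, and every pair of positions has an available link.
2. There are a set $C$ of at most $(2r\ell+2)(r+1)$ positions and a choice of available links for the pairs meeting $C$, such that each requirement owned by $a_1$ is witnessed in a letter, is witnessed in a chosen link, or is $L$-answerable.

This is an MSO condition. We use one position variable for each $c\in C$, and one finite colouring of the positions to record their links with $c$. These colourings are required to agree on pairs inside $C$.

Finally, for rank $0$ and a requirement $B_\chi(i,i')$, we quantify over a word of rank $1$ and apply the Claim with $C'=\{i,i'\}$. We require in addition that $a_1$ be a witness in the substructure on $C'\cup\{a_1\}$. ∎

**Elimination of Types.** Let $L^0$ be the set of all words of rank at most $2$, and put
$$L^{m+1}:=\{w:\text{every subword of }w\text{, including }w\text{ itself, is in }\Phi(L^m)\}.$$
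By Lemma 12, these languages are effectively regular. They are closed under subwords, and $L^{m+1}\subseteq\Phi(L^m)\subseteq L^m$. By Lemma 10, each contains all realized words.

**Lemma 13 ("Termination Lemma").** *There is an $m$ with $L^{m+1}=L^m$. For such an $m$, we have $*^k\in L^m$ iff some $k$-structure is a solution.*

*Proof.* As long as the languages decrease, choose a shortest $w_m\in L^m\setminus L^{m+1}$. If $m<m'$, then $w_{m'}\in L^{m+1}$, so $w_m$ is not a subword of $w_{m'}$. A sequence with this property is called *bad*. By Higman's lemma [12], bad sequences over a finite alphabet are finite.

If $L^{m+1}=L^m$, then $L^m$ is a quasi-model, and Proposition 11 gives the implication from left to right. The converse holds because $L^m$ contains all realized words. ∎

***Proof of Theorem 6, upper bound.*** For each pattern, compute the languages $L^m$ until two consecutive ones coincide. By (∗) and Lemma 13, condition (b) holds iff, for some pattern, the final language contains all the words $*^k$. This is decidable for regular languages.

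Every structure consisting of a single hub is $\theta_1$ for some pattern: take three disjoint copies. So, by Lemmas 9 and 13, condition (a) holds iff the final language of the symmetric variant contains $*^1$ for some pattern. Proposition 4 now gives decidability.

For the complexity we use the length function theorem for Higman's lemma [19], in the following form (see also [18]):

> For every increasing primitive recursive $g$ there is a primitive recursive $q$ such that every bad sequence $w_0,w_1,\dots$ over at most $N$ letters, with $|w_m|\le g^m(N)$ for all $m$, has length at most $F_{\omega^\omega}(q(N))$.

Each round of our procedure is primitive recursive in its input. Also, $|w_m|$ is at most the product of the sizes of deterministic automata for $L^m$ and $L^{m+1}$. So the sequence in Lemma 13 meets the hypothesis, for a fixed $g$ and for an $N$ that is primitive recursive in $|\varphi_0|$.

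The total running time is primitive recursive in $N$ and the number of rounds. The time bounds defining $\mathrm{HAck}$ are closed under composition with primitive recursive functions [18], so the problem is in $\mathrm{HAck}$. ∎

## 6 Hardness Proofs for $\mathcal L_4$ and $\mathcal L_3$

We first show that it suffices to work with first-order formulas, and that these can force arbitrarily many hubs.

**Lemma 14 ("From Relations to Schemas").** *From a first-order $\varphi\in\mathcal L_n$ whose relation symbols have arities between $1$ and $n-1$, one can compute a schema in $\mathcal L_n$ that is $\alpha$-satisfiable iff $\varphi$ is.*

*Proof.* For $i\ne j$, the formula $\exists x_i(x_i=x_j\wedge\psi)$ holds at $t$ iff $\psi$ holds at $t[i:=t_j]$. By Howie's theorem, for each non-injective $\sigma:n\to n$ there is a string $S_\sigma$ of such operators with $t\models S_\sigma\psi$ iff $t\circ\sigma\models\psi$.

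Replace each atom $R(x_{i_1},\dots,x_{i_r})$ by $S_\sigma p_R$, where $\sigma=(i_1,\dots,i_r,i_r,\dots,i_r)$. This map is non-injective since $r<n$. On a given $W\subseteq U^n$, an interpretation of either $R$ or $p_R$ gives an interpretation of the other such that
$$R(a_1,\dots,a_r)\quad\text{iff}\quad(a_1,\dots,a_r,a_r,\dots,a_r)\in I(p_R),$$
whenever the tuple on the right is in $W$. The two formulas then agree everywhere on $W$. Now apply Proposition 4. ∎

**The Punctured Cube.** Take fresh unary symbols $P_0,\dots,P_{n-1}$, and put
$$\nu_n:=\bigwedge_{i<n}P_i(x_i)\ \wedge\ \Box\neg\Big(P_1(x_0)\wedge P_0(x_1)\wedge\bigwedge_{2\le i<n}P_i(x_i)\Big).$$
This describes a missing transposition, the feature that separates $D_\alpha$ from $G_\alpha$ (compare [16]). Let
$$W_n:=\mathbb N^n\setminus\{(1,0,2,\dots,n-1)\}.$$

**Lemma 15 ("Many Hubs").** *Let $\varphi\in\mathcal L_n$ contain none of the $P_i$.*

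1. *If $\nu_n\wedge\varphi$ is $\alpha$-satisfiable, then $\varphi$ has $n$-dimensional models with arbitrarily many hubs.*
2. *If $\varphi$ holds everywhere in some model based on $W_n$, then $\nu_n\wedge\varphi$ is $\alpha$-satisfiable.*

*Proof.* By Lemma 2, $\nu_n$ fails in every symmetric model with a hub. So part 1 follows from Proposition 4.

For part 2, note that $W_n$ is closed under replacements, because the omitted tuple is injective. Every number $\ge n$ is a hub. With $I(P_i)=\{i\}$, the formula $\nu_n$ holds at $(0,1,\dots,n-1)$. So condition (b) holds. ∎

**Four Variables: Tilings.** A *tiling system* is a finite set $T$ with relations $\mathit{Hor},\mathit{Ver}\subseteq T\times T$. A *tiling* is a map $f:\mathbb N^2\to T$ with $(f(i,j),f(i+1,j))\in\mathit{Hor}$ and $(f(i,j),f(i,j+1))\in\mathit{Ver}$ for all $i,j$. The existence of a tiling is $\Pi^0_1$-complete [7]. By König's lemma, it is equivalent to the existence of tilings of all finite squares.

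We let elements stand for *histories*: finite lists of distinct values, each list carrying its own successor relation. Write $x,y,z,u$ for $x_0,\dots,x_3$, and let $\gamma$ be the conjunction of:

- **(T1)** $\mathit{Init}(x)\to\mathit{Fresh}(x,z)$;
- **(T2)** $\mathit{Fresh}(x,z)\to\exists y\,(\mathit{Next}(x,y)\wedge\mathit{Last}(y,z))$;
- **(T3)** $\mathit{Next}(x,y)\wedge\mathit{Last}(y,z)\wedge\mathit{Fresh}(x,u)\wedge u\ne z\to\mathit{Fresh}(y,u)$;
- **(T4)** $\mathit{Next}(x,y)\wedge\mathit{Last}(x,u)\wedge\mathit{Last}(y,z)\to\mathit{Succ}(y,u,z)$;
- **(T5)** $\mathit{Next}(x,y)\wedge\mathit{Succ}(x,z,u)\to\mathit{Succ}(y,z,u)$;
- **(T6)** exactly one of the atoms $R_\tau(x,y,z)$, for $\tau\in T$, is true;
- **(T7)** $\neg(R_\tau(x,y,z)\wedge\mathit{Succ}(x,y,u)\wedge R_{\tau'}(x,u,z))$, for $(\tau,\tau')\notin\mathit{Hor}$;
- **(T8)** $\neg(R_\tau(x,y,z)\wedge\mathit{Succ}(x,z,u)\wedge R_{\tau'}(x,y,u))$, for $(\tau,\tau')\notin\mathit{Ver}$.

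**Proposition 16.** *The formula $\nu_4\wedge\Diamond\mathit{Init}(x)\wedge\Box\gamma$ is $\alpha$-satisfiable iff the system has a tiling.*

*Proof.* *Left-to-right.* Fix $k$. By Lemmas 15 and 2, there is a model with distinct hubs $h_1,\dots,h_k$ in which $\gamma$ holds everywhere and $\mathit{Init}(x)$ holds somewhere. We find elements $w_0,\dots,w_k$, each occurring in an admissible assignment, such that:

- $\mathit{Fresh}(w_m,h_i)$ holds for $m<i\le k$;
- $\mathit{Last}(w_m,h_m)$ holds if $m\ge1$;
- $\mathit{Succ}(w_m,h_i,h_{i+1})$ holds for $1\le i<m$.

Let $w_0$ be the value of $x$ at an assignment satisfying $\mathit{Init}(x)$. It has the required property by Lemma 1 and (T1).

Given $w_m$ with $m<k$, the assignment $(w_m,w_m,h_{m+1},w_m)$ is admissible by Lemma 1. Applying (T2) there gives an element $w_{m+1}$ that occurs together with $w_m$ in an admissible assignment. By Lemma 1 again, *all* assignments built from $w_m$, $w_{m+1}$ and hubs are admissible. So (T3)–(T5) apply to them, and yield the three properties for $w_{m+1}$.

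Finally, all assignments built from $w_k$ and hubs are admissible. By (T6)–(T8), the atoms $R_\tau(w_k,h_i,h_j)$ define a tiling of the $k\times k$ square.

*Right-to-left.* Let $f$ be a tiling. Code the finite repetition-free lists of natural numbers injectively by numbers $\ge4$, and identify lists with their codes. Interpret the symbols as follows:

- $\mathit{Init}$ holds only of the empty list;
- $\mathit{Fresh}(w,c)$ holds iff $w$ is a list not containing $c$;
- $\mathit{Next}(w,w')$ holds iff the list $w'$ is the list $w$ with one entry appended;
- $\mathit{Last}(w,c)$ holds iff $c$ is the last entry of the list $w$;
- $\mathit{Succ}(w,c,d)$ holds iff $d$ immediately follows $c$ in the list $w$.

Let $\mathrm{pos}_w(c)$ be the position of $c$ in $w$, or $0$ if $w$ is not a list containing $c$. Let $R_\tau(w,c,d)$ hold iff $f(\mathrm{pos}_w(c),\mathrm{pos}_w(d))=\tau$.

The quantifier-free conjuncts of $\gamma$ hold on all of $\mathbb N^4$. In (T2), the witness is the list $x$ with $z$ appended. The resulting assignment contains a code, so it belongs to $W_4$. Hence $\Diamond\mathit{Init}(x)\wedge\Box\gamma$ holds everywhere on $W_4$, and Lemma 15 applies. ∎

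***Proof of Theorem 5, hardness.*** Proposition 16 shows that $\alpha$-satisfiability of first-order $\mathcal L_4$-formulas is $\Pi^0_1$-hard. All arities are at most three, so Lemma 14 gives the same for schemas. ∎

**Three Variables: Lossy Channels.** A *lossy channel system* has a finite set of states, a finite set of messages, and transitions of the forms $(q,!a,q')$ and $(q,?a,q')$. A configuration is a state together with a string of messages. A write $!a$ appends $a$ to the string, and a read $?a$ removes an initial $a$. Any message may also be lost, in a step that keeps the state. Deciding whether a state $q_f$ is reachable from a state $q_0$ with empty channel is $\mathrm{HAck}$-complete [10, 18].

We store the channel on the hubs, in increasing order. Let $\gamma'$ be the conjunction of the following formulas in $x,y,z$:

- **(C1)** the quantifier-free conditions saying that $<$ is irreflexive, transitive and total;
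- **(C2)** $\mathit{Init}(x)\to Q_{q_0}(x)\wedge\mathit{Fresh}(x,z)$, and $\neg Q_{q_f}(x)$;
- **(C3)** $\mathit{At}(x,y)\wedge y<z\to\mathit{Right}(x,z)$;
- **(C4)** for each write $\delta=(q,!a,q')$ and each message $b$:
$$Q_q(x)\wedge\mathit{Fresh}(x,z)\to\exists y\,(\mathit{Next}_\delta(x,y)\wedge Q_{q'}(y)\wedge\mathit{At}(y,z)\wedge M_a(y,z)),$$
$$\mathit{Next}_\delta(x,y)\wedge M_b(x,z)\to M_b(y,z);$$
- **(C5)** for each read $\delta=(q,?a,q')$ and each message $b$:
$$Q_q(x)\wedge M_a(x,z)\to\exists y\,(\mathit{Next}_\delta(x,y)\wedge Q_{q'}(y)\wedge\mathit{At}(y,z)),$$
$$\mathit{Next}_\delta(x,y)\wedge M_b(x,z)\wedge\mathit{Right}(y,z)\to M_b(y,z);$$
- **(C6)** $\mathit{Next}_\delta(x,y)\wedge\mathit{Fresh}(x,z)\wedge\mathit{Right}(y,z)\to\mathit{Fresh}(y,z)$, for each transition $\delta$.

**Proposition 17.** *The formula $\nu_3\wedge\Diamond\mathit{Init}(x)\wedge\Box\gamma'$ is $\alpha$-satisfiable iff $q_f$ is unreachable.*

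*Proof.* *Left-to-right.* Suppose that the formula is satisfiable, and that a run of $k$ steps reaches $q_f$. By Lemmas 15 and 2, there is a model with more than $k$ hubs in which $\gamma'$ holds everywhere and $\mathit{Init}(x)$ holds somewhere. All triples of hubs are admissible, so $<$ orders the hubs linearly. Choose hubs $h_1<\dots<h_k$.

*Claim.* If the configuration after $m$ steps is $(q,b_1\cdots b_\ell)$, then there are an element $w$ occurring in an admissible assignment and hubs $c_1<\dots<c_\ell$ among $h_1,\dots,h_m$ such that
$$Q_q(w),\qquad M_{b_i}(w,c_i)\ \text{ for } 1\le i\le\ell,\qquad \mathit{Fresh}(w,h_i)\ \text{ for } m<i\le k.$$

For $m=0$, use (C2) and Lemma 1. For a loss, keep $w$ and discard one $c_i$. For a write, put $c:=h_{m+1}$, and for a read, put $c:=c_1$. Apply the first formula of (C4) or (C5), respectively, at $(w,w,c)$. This gives a witness $w'$, and by Lemma 1 all triples built from $w$, $w'$ and hubs are admissible. By (C3), $\mathit{Right}(w',h)$ holds for all hubs $h>c$. The second formula of (C4) or (C5), together with (C6), now gives the Claim for $w'$.

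For $m=k$, the Claim gives $Q_{q_f}(w)$, contradicting (C2) at $(w,w,w)$.

*Right-to-left.* Consider the triples $w=(q,f,c)$ in which $c\in\mathbb N$, $f$ is a finite partial map from $\mathbb N$ to messages, and $q$ together with the values of $f$, read in increasing order of their arguments, is a reachable configuration. Code these triples injectively by numbers $\ge3$.

Let $<$ be the usual order, and let $\mathit{Init}$ hold only of $(q_0,\emptyset,0)$. The remaining relations hold only when their first argument is a code $w=(q,f,c)$, in which case:

- $Q_{q'}(w)$ holds iff $q'=q$, and $M_a(w,d)$ holds iff $f(d)=a$;
- $\mathit{Fresh}(w,d)$ holds iff $d$ exceeds every member of $\mathrm{dom}(f)$;
- $\mathit{At}(w,d)$ holds iff $d=c$, and $\mathit{Right}(w,d)$ holds iff $d>c$;
- for $\delta=(q,!a,q')$, the $\mathit{Next}_\delta$-successors of $w$ are the triples $(q',f\cup\{d\mapsto a\},d)$ with $\mathit{Fresh}(w,d)$;
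- for $\delta=(q,?a,q')$, they are the triples $(q',f|_{\{e\,:\,e>d\}},d)$ with $f(d)=a$;
- for transitions from other states, there are none.

These successors describe reachable configurations. In the case of a read, we first lose the messages stored before $d$.

The quantifier-free conjuncts of $\gamma'$ hold on all of $\mathbb N^3$, where (C2) uses the unreachability of $q_f$. The existential conjuncts are witnessed by the successors just defined. The witnessing assignments contain codes, so they belong to $W_3$. Hence Lemma 15 applies. ∎

***Proof of Theorem 6, hardness.*** By Proposition 17, $q_f$ is reachable iff the negation of a computable first-order $\mathcal L_3$-formula is $\alpha$-valid. All arities are at most two, so Lemma 14 gives the same for schemas. Both reductions take polynomial time. ∎

## 7 Conclusions and Future Work

We have shown that the equational theory of $D_\omega$ is undecidable, although $D_\omega$ lies between the decidable classes $G_\omega$ and $Crs_\omega$, and although each $D_n$ is decidable. The cause lies in the variables that a formula does not mention. One missing transposition forces them to hold infinitely many values, all available at every point. With three variables, naming these values in order reduces the problem to reasoning about subwords. With four, a model can pass a successor relation on them from one element to the next.

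Two questions remain. We have not determined the exact complexity for two variables, where decidability follows from Theorem 6. We also do not know what happens when four variables are combined with relation symbols of arity at most two. Our tiling formula uses ternary symbols, and the proof in Section 5 uses the restriction to three variables.
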